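# Derived brackets and Rota–Baxter operators: a Koszul duality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a binary quadratic operad and $Q$ its Koszul dual. We prove that the operad $\mathrm{Perm}\circ P$ of derived brackets is Koszul if and only if an explicit dg operad built from $P$ is a minimal model for Rota–Baxter $Q$-algebras, of any weight. These properties are also equivalent to Koszulness of the tridendriform splitting of $Q$, and to the absence of higher homology when a derivation of $Q$-algebras is inverted. We characterize the operads with these properties by a vanishing condition on the bar complex of $P$. The condition holds for all iterated splittings of Com, Lie and Ass, and for the Poisson, Leibniz and Perm operads. The proof relates all these problems to the hyperplane arrangement $\sum_{i\in I}x_i=0$.

## 1. Introduction

The ground field $k$ has characteristic zero. Throughout, $P$ is a binary quadratic operad with finitely many generators, all of degree zero, and $Q=P^!$. A *Rota–Baxter operator of weight* $\lambda\in k$ on a $Q$-algebra is a linear map $T$ such that
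$$\mu(Ta,Tb)=T\big(\mu(Ta,b)+\mu(a,Tb)+\lambda\mu(a,b)\big)\qquad(\mu\in Q(2)).$$
Let $\mathrm{RB}_\lambda(Q)$ be the operad of $Q$-algebras with such an operator. Using Manin's white and black products, put
$$\operatorname{di}P=\mathrm{Perm}\circ P,\qquad \operatorname{pre}Q=\mathrm{preLie}\bullet Q=(\operatorname{di}P)^!,$$
$$\operatorname{tri}P=\mathrm{ComTrias}\circ P,\qquad \operatorname{post}Q=\mathrm{postLie}\bullet Q=(\operatorname{tri}P)^!.$$

Uchino [U] showed that the derived brackets of a differential $P$-algebra form a $\operatorname{di}P$-algebra, and that a Rota–Baxter operator of weight zero on a $Q$-algebra produces a $\operatorname{pre}Q$-algebra. He concluded that differential and Rota–Baxter operators are "in a sense" Koszul dual. Nonzero weights lead in the same way to $\operatorname{post}Q$ [BBGN].

These results concern quadratic relations. They leave open the two homological questions: when are these operads Koszul, and when does $P$ provide a resolution of $\mathrm{RB}_\lambda(Q)$?

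### Previous results

Koszulness has been established case by case:

- for $\operatorname{pre}\mathrm{Ass}$ by Loday [Lo], and for $\operatorname{pre}\mathrm{Lie}$ by Chapoton–Livernet [CL];
- for $\operatorname{post}\mathrm{Ass}$ by Loday–Ronco [LR], and for $\operatorname{post}\mathrm{Lie}$ by Vallette [V1];
- for all $\operatorname{pre}^m\mathrm{Ass}$ by Vatne [Vt] (see also [V2]);
- for $\operatorname{pre}\mathrm{Poiss}$ by Dotsenko–Tamaroff [DT];
- for $\operatorname{pre}^2\mathrm{Lie}$ by Zhang–Gao–Zhang [ZGZ] in 2026.

Vallette [V2] also showed that $\operatorname{pre}Q$ need not be Koszul when $Q$ is.

Dotsenko–Khoroshkin [DK] computed the Quillen homology of the commutative and associative Rota–Baxter operads. The minimal model of $\mathrm{RB}_\lambda(Q)$ was found for $Q=\mathrm{Ass}$ by Wang–Zhou [WZ], and for $Q=\mathrm{Lie}$ by Chen–Wang–Zhou [CWZ] in 2026. To my knowledge, no necessary and sufficient condition was known for either question, and neither question was known to reduce to the other.

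### New results

Let $Q_\infty=\Omega Q^{\text{¡}}$ be the cobar construction of the Koszul dual cooperad. It is spanned by rooted trees in which a vertex with $m$ inputs is decorated by $P(m)^*$ and has degree $m-2$. The *cluster* of an edge is the set of leaves above it. We use three constructions.

- The *standard model* $\mathrm{RB}_\lambda(Q)_\infty\to \mathrm{RB}_\lambda(Q)$ is defined in §3. It is a quasi-free operad with decomposable differential, obtained from $Q_\infty$ by adjoining one copy of $Q^{\text{¡}}$.
- $Q_\infty\langle\delta^{\pm1}\rangle$ and $Q\langle\delta^{\pm1}\rangle$ are obtained by adjoining an invertible derivation $\delta$ of degree zero.
- A *block family* $B$ in $[n]=\{1,\dots,n\}$ consists of $r\ge0$ disjoint subsets $B_1,\dots,B_r$, each of size at least two, whose union is not $[n]$. A nonempty union of blocks is called *resonant*. Let $K_B$ be the quotient of $Q_\infty(n)$ by the trees that have a resonant cluster.

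**Theorem A.** *For every binary quadratic operad $P$, with $Q=P^!$, the following are equivalent.*

1. *$\operatorname{di}P$, or equivalently $\operatorname{pre}Q$, is Koszul.*
2. *$\operatorname{tri}P$, or equivalently $\operatorname{post}Q$, is Koszul.*
3. *$\mathrm{RB}_\lambda(Q)_\infty$ is a minimal model of $\mathrm{RB}_\lambda(Q)$ for some $\lambda$.*
4. *The same holds for every $\lambda$.*
5. *$Q_\infty\langle\delta^{\pm1}\rangle\to Q\langle\delta^{\pm1}\rangle$ is a quasi-isomorphism.*
6. *For every $n$ and every family $B$ of $r$ blocks in $[n]$, we have $H_i(K_B)=0$ for $i>r$.*

We call $Q$ *splittable* if these conditions hold. The equivalence of (1) and (4) is a homological form of Uchino's duality. Condition (6) involves only the bar complex of $P$, and its case $r=0$ is Koszulness of $P$.

Following Khoroshkin [Kh], say that $Q$ *has the PBW property* if the collection $Q'(I)=Q(I\sqcup\{*\})$ is a free right $Q$-module. This means that the enveloping algebras of $Q$-algebras satisfy a functorial Poincaré–Birkhoff–Witt theorem.

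**Theorem B.** *If $Q$ is Koszul and has the PBW property, then so do $\operatorname{pre}Q$ and $\operatorname{post}Q$. In particular, $Q$ is splittable.*

**Theorem C.** *Every operad obtained from $\mathrm{Com}$, $\mathrm{Lie}$ or $\mathrm{Ass}$ by a finite, possibly empty, sequence of the operations $\operatorname{pre}$ and $\operatorname{post}$ is splittable. So are $\mathrm{Poiss}$, $\mathrm{Leib}$ and $\mathrm{Perm}$, which lack the PBW property. The Koszul operad $\mathrm{Perm}\circ\mathrm{Perm}$ is not splittable.*

For example, this gives minimal models in every weight for Rota–Baxter commutative, Poisson, Leibniz, pre-Lie and dendriform algebras. It also shows that the post-Poisson, pre-Leibniz and post-Leibniz operads are Koszul.

The proof of Theorem A expresses the complexes in (1)–(5) as one tree complex with different coefficients. We then compare the coefficients, which do not depend on $P$. Realizing dendriform and Rota–Baxter operations by rational functions or by cones is an idea found in [Ch], [MNT] and [DS]. We also use ideas on hyperplane arrangements from [BV], [Te] and [VG].

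## 2. Tree complexes with coefficients

Call a complex *discrete* if its homology is concentrated in degree zero.

For a binary quadratic operad $O$, write $D(O)=\Omega((O^!)^{\text{¡}})$, so that $Q_\infty=D(P)$. Up to a sign twist, $D(O)(n)$ is the linear dual of the bar construction of $O$, with trees having $p$ vertices placed in degree $n-1-p$. We have $H_0D(O)=O^!$. Moreover, $O$ is Koszul if and only if $O^!$ is, if and only if $D(O)$ is discrete [GK, LV].

The space $\mathrm{ComTrias}(m)$ has as a basis the nonempty subsets of $[m]$. Composition is
$$J\circ_aK=\begin{cases}(J\setminus\{a\})\cup K,&a\in J,\\ J,&a\notin J.\end{cases}$$
The singletons span the suboperad Perm. For these two operads the white product is the aritywise tensor product ([V2, Prop. 15], [GuK]):
$$\operatorname{di}P=\mathrm{Perm}\otimes P,\qquad \operatorname{tri}P=\mathrm{ComTrias}\otimes P.$$

All our complexes are discrete in arity one, so fix $n\ge2$. A *tree* is a rooted tree with leaf set $[n]$ in which each vertex has at least two inputs. We identify each edge with its cluster and a tree $\tau$ with its set of clusters. The singletons and $[n]$ are included. Trees are ordered by inclusion. Then
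$$Q_\infty(n)=\bigoplus_\tau V(\tau),$$
where $V(\tau)$ is the finite-dimensional space of decorations. The differential has components $V(\tau)\to V(\tau')$, where $\tau'\supset\tau$ has one more edge.

A *coefficient system* $\mathcal E$ is a functor from the poset of trees to vector spaces. Tensoring the components of the differential with the maps $\mathcal E(\tau)\to\mathcal E(\tau')$ defines a complex
$$Q_\infty[\mathcal E]=\bigoplus_\tau V(\tau)\otimes\mathcal E(\tau).$$
This construction is exact in $\mathcal E$ and preserves direct sums.

For $O=\mathrm{Perm}$ or $\mathrm{ComTrias}$, let $O^*(\tau)=\bigotimes_vO(\text{inputs of }v)^*$, with transition maps dual to composition. By the definition of the bar construction,
$$D(O\otimes P)(n)=Q_\infty[O^*].\tag{2.1}$$

### The Rota–Baxter coefficients

Let $E=k[\varepsilon]/(\varepsilon^2-\lambda\varepsilon)$. Take a variable $t_I$ for each $I\in\tau$. For a vertex $v$ with inputs $I_1,\dots,I_m$ and output $I$, we have
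$$\prod_j(t_{I_j}+\varepsilon)=\prod_jt_{I_j}+\sigma_v\varepsilon,\qquad\text{where}\quad \sigma_v=\sum_{\emptyset\ne J\subseteq[m]}\lambda^{|J|-1}\prod_{j\notin J}t_{I_j}.$$
Put
$$f_v=\prod_jt_{I_j}-t_I\sigma_v,\qquad \mathcal A_\lambda(\tau)=k[t_I:I\in\tau]/(f_v:v\text{ a vertex of }\tau).$$
The relation $f_v=0$ is equivalent to
$$\prod_j(t_{I_j}+\varepsilon)=c\,(t_I+\varepsilon)\quad\text{for some $c$ not involving }\varepsilon.\tag{2.2}$$
If (2.2) holds at two adjacent vertices, it holds at the vertex obtained by merging them. Hence the maps $t_I\mapsto t_I$ make $\mathcal A_\lambda$ a coefficient system. Rescaling the variables gives $\mathcal A_\lambda\cong\mathcal A_1$ for $\lambda\neq0$.

Call a monomial *standard* if there is no vertex all of whose input variables divide it.

**Lemma 1.**

(a) *The $f_v$ form a regular sequence, and the standard monomials are a basis of $\mathcal A_\lambda(\tau)$. For the filtration by degree, $\operatorname{gr}\mathcal A_\lambda=\mathcal A_0$.*

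(b) *The squarefree standard monomials not involving $t_{[n]}$ span a subsystem of $\mathcal A_1$ isomorphic to $\mathrm{ComTrias}^*$. Those of the maximal degree $n-1$ span a subsystem of $\mathcal A_0$ isomorphic to $\mathrm{Perm}^*$.*

*Proof.* (a) Use a degree-lexicographic order in which edges farther from the root are larger. The leading monomial of $f_v$ is the product of its input variables. These monomials are pairwise coprime, so the $f_v$ are a Gröbner basis and a regular sequence. The top-degree part of $f_v$ is its value at $\lambda=0$, which gives the last claim.

(b) Send the dual basis element $J$ at a vertex to $\prod_{j\notin J}t_{I_j}$, and multiply over the vertices. This is a bijection of bases.

Split a vertex by a new edge $a$ that collects a set $M$ of its inputs. If $J\cap M\neq\emptyset$, the dual of composition sends $J$ to $((J\setminus M)\cup\{a\})\otimes(J\cap M)$, and the monomial is unchanged. If $J\cap M=\emptyset$, it sends $J$ to $\sum_{\emptyset\ne K\subseteq M}J\otimes K$. This replaces $\prod_{j\in M}t_{I_j}$ by $t_a\sum_K\prod_{j\in M\setminus K}t_{I_j}$, which is the relation at the new vertex for $\lambda=1$. For Perm, both $J$ and $K$ are singletons, and we get the relation for $\lambda=0$. ∎

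## 3. The standard model

An operator $T$ on $A$ is Rota–Baxter exactly when its graph $\{Ta+a\varepsilon\}$ is a subalgebra of $A\otimes E$. We impose this familiar condition up to homotopy.

Let $C=Q^{\text{¡}}$, so that $C(m)$ lies in degree $m-1$. Let $\bar C$ be its part of arity at least two. As a graded operad, $\mathrm{RB}_\lambda(Q)_\infty$ is free on $s^{-1}\bar C\oplus C$. Denote the generators by $m_c$ and $T_c$, and the unary generator by $T_1$.

Let $A$ be a free algebra over this graded operad. The generators give maps $m:\bar C(A)\to A$ and $T:C(A)\to A$, of degrees $-1$ and $0$. Extend $m$ by zero in arity one, and $E$-multilinearly to $m_E:C(A\otimes E)\to A\otimes E$. Let
$$\Gamma:C(A)\to C(A\otimes E)$$
be the coalgebra map whose projection to $A\otimes E$ is $T+\varepsilon\operatorname{pr}$, where $\operatorname{pr}:C(A)\to A$ is the canonical projection. Write $m_E\Gamma=\alpha+\varepsilon\beta$, with $\alpha,\beta:C(A)\to A$. A hat will denote extension to a coderivation.

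Define a derivation $\partial$ of the operad by the cobar differential on the $m_c$ and by
$$\partial(T)=T\hat\beta-\alpha.\tag{3.1}$$
The right side is natural in $A$, so it specifies elements of the operad.

**Lemma 2.** *$\partial^2=0$.*

*Proof.* This is known on the $m_c$. Write $\partial$ also for the induced operators on $A$, $C(A)$ and $C(A\otimes E)$. The definition of the cobar differential says that $(\partial+\hat m_E)^2=\partial^2$. We also have
$$(\partial+\hat m_E)\Gamma=\Gamma(\partial+\hat\beta).$$
Indeed, both sides are coderivations along $\Gamma$, so it suffices to compare their projections to $A\otimes E$. The coefficients of $\varepsilon$ agree by the definition of $\beta$, and the coefficients of $1$ agree by (3.1).

It follows that $\partial^2\Gamma=\Gamma(\partial+\hat\beta)^2$. Taking the coefficient of $\varepsilon$ in every tensor factor gives a left inverse of $\Gamma$ that commutes with $\partial$. Hence $(\partial+\hat\beta)^2=\partial^2$, and so $\partial^2\Gamma=\Gamma\partial^2$. Projecting gives $\partial^2(T_c)=0$. ∎

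We have $\partial T_1=0$. For $c$ of arity at least two, every term of $\partial T_c$ contains exactly one $m$-generator and at least one $T$-generator, and its $T$-generators have smaller arity than $c$. So the operad is built by successively attaching generators, and its differential is decomposable.

For binary $c$, the element $\partial T_c$ is the Rota–Baxter relation. Therefore $H_0=\mathrm{RB}_\lambda(Q)$, and the standard model is a minimal model exactly when it is discrete.

**Proposition 3.** *There is a quasi-isomorphism $\mathrm{RB}_\lambda(Q)_\infty(n)\to Q_\infty[\mathcal A_\lambda]$.*

*Proof.* A monomial of the standard model is a decorated tree $\tau$, with each vertex of type $m$ or $T$, and with a power of $T_1$ on each edge $I$. Record this power as a power of $t_I$. For a vertex $v$ decorated by $T_c$, formula (3.1) reads
$$\partial T_c=-f_v\,m_c+(\text{terms with one $m$-generator and a non-unary $T$-generator}).$$
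So the quotient by the dg ideal generated by the non-unary $T_c$ is $Q_\infty[\mathcal A_\lambda]$ in arity $n$.

Filter both complexes by the number of non-unary vertices. The filtrations are finite. On the associated graded complexes, the quotient map is the sum over $\tau$ of $V(\tau)$ tensored with the augmentation
$$\text{Koszul complex of }(f_v)_v\text{ over }k[t_I:I\in\tau]\ \longrightarrow\ \mathcal A_\lambda(\tau).$$
This is a quasi-isomorphism by Lemma 1(a). ∎

## 4. Comparison of the coefficients

Put $x_I=\sum_{i\in I}x_i$, and define a coefficient system inside $k(x_1,\dots,x_n)$ by
$$\mathcal L(\tau)=k[x_1,\dots,x_n][x_I^{-1}:I\in\tau].$$
If $\delta$ on the edge $I$ is recorded by a variable, the Leibniz rule says that the output variable at each vertex is the sum of the input variables. Hence
$$Q_\infty\langle\delta^{\pm1}\rangle(n)=Q_\infty[\mathcal L].\tag{4.1}$$
The degree-zero homology of this operad is $Q\langle\delta^{\pm1}\rangle$.

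**Lemma 4.** *The substitution $t_I\mapsto1/x_I$ embeds $\mathcal A_0$ in $\mathcal L$, and $\mathcal L=\mathcal A_0[t_{\{1\}}^{-1},\dots,t_{\{n\}}^{-1}]$. If $b\subseteq\tau$ is the support of a standard monomial, the forms $x_I$ with $I\in b$ are linearly independent.*

*Proof.* For $\lambda=0$, the polynomial $f_v$ is a signed sum of all products of $m$ of the $m+1$ variables incident to $v$. Fix an edge $I$, and order the variables by distance from $I$, the farther ones being larger. The leading monomials of the $f_v$ are again pairwise coprime, and none involves $t_I$. So $t_I$ is not a zero divisor.

Thus $\mathcal A_0(\tau)$ embeds in its localization at all the $t_I$. There the relations become $t_I^{-1}=\sum_jt_{I_j}^{-1}$, so the localization is $\mathcal L(\tau)$. Since $x_I=\sum_{i\in I}x_i$, it is enough to invert the leaf variables.

For $I\in b$, walk from $I$ to a leaf through edges outside $b$. This is possible because the monomial is standard. The leaf belongs to $I$ and to no smaller member of $b$. In a linear relation, take a maximal $I$ with nonzero coefficient. The variable of its leaf then cannot cancel. ∎

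Let $W$ be a subspace spanned by some of the forms $x_I$, $I\subseteq[n]$, and let $r=\dim W$. Define $\mathcal S_W(\tau)$ as the span of the fractions $1/(x_{I_1}\cdots x_{I_r})$, where $I_j\in\tau$ and the $x_{I_j}$ form a basis of $W$. Write $\mathcal S$ for this system when $W$ is the space of all linear forms.

**Lemma 5.**

(a) *$\mathcal S\cong\mathrm{Perm}^*$, and $\mathcal A_0\cong\bigoplus_W\operatorname{Sym}(W^*)\otimes\mathcal S_W$.*

(b) *Every $\mathcal S_W$ is isomorphic to a direct summand of the system $\mathcal S$.*

For a single arrangement, the decomposition in (a) is due to Brion–Vergne and Terao [BV, Te].

*Proof.* (a) Let $\mathcal A_{0,W}(\tau)$ be spanned by the monomials whose forms span $W$. Any $m$ of the $m+1$ forms at a vertex span the same space, so reduction by $f_v$ preserves this span. Hence $\mathcal A_0=\bigoplus_W\mathcal A_{0,W}$, and each summand has a basis of standard monomials. By Lemma 4, the squarefree ones among them form a basis of $\mathcal S_W$. In particular, Lemma 1(b) gives $\mathcal S=t_{[n]}\mathrm{Perm}^*$.

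Elements of $\mathcal A_{0,W}$ are rational functions on $W^*$. Applying differential operators with constant coefficients gives a map of systems
$$\operatorname{Sym}(W^*)\otimes\mathcal S_W\to\mathcal A_{0,W}.$$
Take a squarefree standard monomial with support $b$ spanning $W$, and use the $x_I$, $I\in b$, as coordinates. Its iterated partial derivatives are nonzero multiples of the monomials with support exactly $b$, each occurring once. So the map is bijective.

(b) Choose a basis $w$ of $W$, and complete it to a basis of all linear forms by coordinates $z=(x_j)_{j\in J}$. Every tree contains the singletons. So multiplication by $1/\prod_{j\in J}x_j$ defines a map of systems $\mathcal S_W\to\mathcal S$.

For $f\in\mathcal S(\tau)$, put
$$\operatorname{res}f=\big(s^rf(sw,z)\big)\big|_{s=0}.$$
At most $r$ of the denominators of a spanning fraction lie in $W$, so this is defined. It is zero unless exactly $r$ of them do, in which case it lies in $\mathcal S_W(\tau)\otimes k(z)$. Choose a $k$-linear functional $k(z)\to k$ sending $1/\prod_{j\in J}x_j$ to $1$. Composing it with $\operatorname{res}$ gives a left inverse $\mathcal S\to\mathcal S_W$. None of these choices depends on $\tau$. ∎

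Next we use the chambers of the real arrangement. Let $U\subset\mathbb R^n$ be the set where $x_I\ne0$ for all nonempty $I$. Let $h_I:U\to k$ be the indicator function of $x_I>0$. Let $\mathcal C(\tau)$ be the unital algebra of functions generated by the $h_I$, $I\in\tau$.

**Lemma 6.** *The system $\mathcal C$ is isomorphic to $\mathrm{ComTrias}^*\oplus\mathrm{ComTrias}^*$. It is a direct summand of $\mathcal A_1$, and it has $\mathcal S$ as a direct summand.*

*Proof.* Let $\lambda=1$ and put $t_I=-h_I$. Then $t_I+\varepsilon$ is $\varepsilon$ or $\varepsilon-1$, according to the sign of $x_I$. The product in (2.2) vanishes if the inputs have mixed signs. Otherwise the output has their common sign, and the product is $\pm(t_I+\varepsilon)$. So we obtain a surjection $\mathcal A_1\to\mathcal C$.

The relations $f_v=0$ and $t_I^2=-t_I$ reduce every monomial to squarefree standard ones without raising degree. There are $2\prod_v(2^{m_v}-1)$ of these, where $m_v$ is the number of inputs of $v$.

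This is also the number of sign patterns of $(x_I)_{I\in\tau}$, which equals $\dim\mathcal C(\tau)$. Indeed, the sign at the root is arbitrary, and the only constraint at a vertex is that some input has the sign of the output. Hence the subsystem $\mathrm{ComTrias}^*\oplus t_{[n]}\mathrm{ComTrias}^*$ of $\mathcal A_1$ maps isomorphically onto $\mathcal C$. This proves the first two claims.

Let $\mathcal C^{<}(\tau)$ be spanned by the products of fewer than $n$ of the $h_I$. The quotient $\mathcal C/\mathcal C^{<}$ has as a basis the squarefree standard monomials of degree $n$. Its transition maps are those of $\operatorname{gr}\mathcal A_1=\mathcal A_0$. Thus $\mathcal C/\mathcal C^{<}\cong\mathcal S$.

Choose a real linear form $\xi$ that lies in no proper subspace spanned by forms $x_I$. Let $\mathcal C^+\subset\mathcal C$ be the subsystem of functions that vanish where $\xi<0$. We show that $\mathcal C=\mathcal C^+\oplus\mathcal C^{<}$, by the Lawrence–Varchenko device of flipping cones.

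Let $b$ be the support of a squarefree standard monomial of degree $n$. Write $\xi=\sum_{I\in b}c_Ix_I$, where all $c_I\ne0$. The function
$$\prod_{c_I>0}h_I\prod_{c_I<0}(h_I-1)$$
lies in $\mathcal C^+$ and is congruent to $\prod_{I\in b}h_I$ modulo $\mathcal C^{<}$. So $\mathcal C=\mathcal C^++\mathcal C^{<}$.

Now suppose $g=g_1+\dots+g_N\in\mathcal C^+$, where each $g_j$ is a multiple of a product of fewer than $n$ of the $h_I$. Choose a vector $v_j$ annihilated by the forms occurring in $g_j$, with $\xi(v_j)=1$. Fix $p\in U$. For all large $s$, the points below lie in $U$, and
$$\sum_{K\subseteq[N]}(-1)^{|K|}\,g\Big(p-s\sum_{j\in K}v_j\Big)=0,$$
because the contributions of each $g_j$ cancel in pairs. For $s>\xi(p)$, all terms with $K\neq\emptyset$ vanish. Hence $g(p)=0$. ∎

We need one more fact, proved by Brion and Vergne [BV]. Let $\Delta$ be a finite spanning set of nonzero linear forms. Then $k[x][\Delta^{-1}]$ is the direct sum of the span of all partial derivatives of its elements and the span of the fractions $1/\prod_{\ell\in b}\ell$, where $b\subseteq\Delta$ is a basis. In our situation this gives a decomposition of systems
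$$\mathcal L=\mathcal S\oplus\sum_j\frac{\partial}{\partial x_j}\mathcal L.\tag{4.2}$$

**Theorem 7.** *Fix $n$ and $i$. If $H_i(Q_\infty[\mathcal E])$ vanishes for one of the systems $\mathrm{Perm}^*$, $\mathrm{ComTrias}^*$, $\mathcal L$, $\mathcal A_\lambda$ $(\lambda\in k)$, then it vanishes for all of them.*

*Proof.* Write $\mathcal E\Rightarrow\mathcal F$ if vanishing for $\mathcal E$ implies vanishing for $\mathcal F$. Recall that $\mathcal S\cong\mathrm{Perm}^*$. For any $\lambda\neq0$,
$$\mathcal S\Rightarrow\mathcal A_0\Rightarrow\mathcal A_\lambda\Rightarrow\mathrm{ComTrias}^*\Rightarrow\mathcal S.$$
The first step is Lemma 5. The second uses the degree filtration of Lemma 1(a), which is exhaustive and bounded below. The last two steps are Lemma 6.

Finally, $\mathcal A_0\Rightarrow\mathcal L$ by Lemma 4 and exactness of localization, and $\mathcal L\Rightarrow\mathcal S$ by (4.2). ∎

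By (2.1), Proposition 3 and (4.1), this proves the equivalence of conditions (1)–(5) in Theorem A.

## 5. The resonance criterion

We now prove that (5) and (6) are equivalent. Put $L=Q_\infty[\mathcal L]$. This is a bounded complex of flat modules over $k[x]=k[x_1,\dots,x_n]$.

For a block family $B$, the ideal $\mathfrak p_B=(x_{B_1},\dots,x_{B_r})$ is prime of height $r$. Let $\kappa$ be its residue field. The form $x_I$ lies in $\mathfrak p_B$ exactly when $I$ is resonant. So $\mathcal L(\tau)\otimes_{k[x]}\kappa$ is zero if $\tau$ has a resonant cluster, and is $\kappa$ otherwise. Therefore
$$L\otimes_{k[x]}\kappa=K_B\otimes_k\kappa.$$
By flatness there is a spectral sequence
$$E^2_{pq}=\operatorname{Tor}^{k[x]}_p(H_q(L),\kappa)\ \Longrightarrow\ H_{p+q}(K_B)\otimes_k\kappa.\tag{5.1}$$
After localization at $\mathfrak p_B$, these Tor groups are computed by the Koszul complex on $x_{B_1},\dots,x_{B_r}$. So they vanish for $p>r$. For $p=r$ they consist of the elements of $H_q(L)_{\mathfrak p_B}$ annihilated by $\mathfrak p_B$.

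If $L$ is discrete, (5.1) gives $H_i(K_B)=0$ for $i>r$. Thus (5) implies (6). The converse rests on the following lemma.

**Lemma 8.** *Every associated prime of $H_q(L)$ has the form $\mathfrak p_B$ for a block family $B$.*

*Proof.* The complex $L$ consists of modules over the Weyl algebra $\mathcal D$ of polynomial differential operators, and its differential is $\mathcal D$-linear.

For a space $W$ of linear forms, choose coordinates $(w,z)$ with $w$ a basis of $W$, and put
$$N_W=\mathcal D/(\mathcal Dw+\mathcal D\partial_z)\cong k[\partial_w]\otimes k[z].$$
This module is simple, being a partial Fourier transform of the polynomial module. The space $W$ acts locally nilpotently on it, and it is free over $k[z]$. So its only associated prime over $k[x]$ is $(W)$.

By Lemmas 4 and 5(a), the $\mathcal D$-module $\mathcal L(\tau)$ is generated by the fractions $g_b=1/\prod_{I\in b}x_I$, where $b\subseteq\tau$ is linearly independent. Adjoin these generators one at a time, in order of increasing $|b|$. If $b$ spans $W$, then $\partial_zg_b=0$, and $x_Ig_b=g_{b\setminus\{I\}}$ for $I\in b$. So each successive quotient is zero or $N_W$.

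Consequently $H_q(L)$ has a finite composition series with factors $N_W$, where each $W$ is spanned by clusters of a single tree. Its associated primes are among these ideals $(W)$.

Remove from each spanning cluster the smaller spanning clusters it contains, and discard empty remainders. This gives a basis $x_{B_1},\dots,x_{B_r}$ of $W$ with the $B_j$ disjoint. Finally, each $x_j$ and $x_{[n]}$ act invertibly on $L$, so they lie in no associated prime. Hence $|B_j|\ge2$ and $\bigcup_jB_j\ne[n]$. ∎

Suppose $L$ is not discrete, and let $q>0$ be maximal with $H_q(L)\neq0$. A nonzero module over a Noetherian ring has an associated prime. By Lemma 8 this prime is some $\mathfrak p_B$, say with $r$ blocks.

Then $E^2_{rq}\neq0$ in (5.1). All terms with a larger first or second index vanish, so this term survives. Hence $H_{r+q}(K_B)\neq0$, and (6) fails. This completes the proof of Theorem A. ∎

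**Example.** Let $P$ be free on one commutative product, and take the blocks $\{1,2\}$ and $\{3,4\}$ in $[5]$. All internal clusters of $((a_1a_2)(a_3a_4))a_5$ are resonant. This monomial gives a nonzero class in $H_3(K_B)$, although $r=2$. This explains the counterexample in [V2].

## 6. Proof of Theorem B

A connected *twisted algebra* is a collection $R(I)$, functorial in bijections of finite sets, with $R(\emptyset)=k$ and associative unital products $R(I)\otimes R(J)\to R(I\sqcup J)$. It is *Koszul* if, for each $n$, its bar construction in arity $n$ has homology only in degree $n$. Its *underlying graded algebra* is $\bigoplus_nR([n])$, with multiplication along consecutive intervals.

Insertion at $*$ makes $P'(I)=P(I\sqcup\{*\})$ a twisted algebra. We use Khoroshkin's theorem [Kh]: *if $Q$ is Koszul, then $Q$ has the PBW property if and only if the twisted algebra $P'$ is Koszul.*

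**Lemma 9.** *If $P'$ is Koszul, then $P$ is Koszul.*

*Proof.* Cut a tree in $D(P)'$ along the edges that branch off the path from the root to $*$. Filter by the number of branches, which the differential cannot increase.

The associated graded complex is obtained by substituting $D(P)$ into the unstarred inputs of $G$, where $G$ is the complex of trees with all vertices on the path. The complex $G(n)$ is dual to the bar construction of $P'$, with bar degree $p$ placed in degree $n-p$. So $G$ is discrete.

If $D(P)$ is discrete in arities at most $n$, the Künneth formula now shows that $D(P)'(n)=D(P)(n+1)$ is discrete. Induction finishes the proof. ∎

The next lemma is a twisted analogue of the Backelin–Fröberg theorem on Segre products.

**Lemma 10.** *Let $R$ be a Koszul twisted algebra. Let $S$ be a twisted algebra whose underlying graded algebra is Koszul. Then $(R\otimes S)(I)=R(I)\otimes S(I)$ is a Koszul twisted algebra.*

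*Proof.* The Koszul resolution of $R$ is a quasi-free twisted algebra $F$ on generators $Y$, with $Y(n)$ in degree $n-1$. We may compute the bar homology using $F\otimes S$.

In arity $n$, filter its bar construction by the number $r$ of factors from $Y$. The associated graded complex is a sum, over ordered partitions $[n]=I_1\sqcup\dots\sqcup I_r$ into nonempty sets, of complexes
$$Y(I_1)\otimes\dots\otimes Y(I_r)\otimes M.$$
Reorder $[n]$ so that the $I_j$ are consecutive intervals, and let $\Sigma$ be the set of the $r-1$ positions between them. Then $M$ is the weight-$n$ part of the bar complex of the graded algebra $S$, with bars allowed only at positions in $\Sigma$.

Let $X_j\subseteq S(1)^{\otimes n}$ be the space of quadratic relations placed at position $j$. The term of $M$ with bars at $\Sigma'\subseteq\Sigma$ is
$$S(1)^{\otimes n}\Big/\sum_{j\notin\Sigma'}X_j.$$
By Backelin's criterion [PP, Ch. 2, §4], Koszulness implies that $S(1)^{\otimes n}$ has a basis such that each $X_j$ is spanned by a subset of it.

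A basis vector $e$ contributes to those $\Sigma'$ with $\{j:e\in X_j\}\subseteq\Sigma'\subseteq\Sigma$. These contributions form a cube complex, which is acyclic unless it consists of $\Sigma'=\Sigma$ alone. Thus $M$ has homology only in bar degree $r$. The total degree is $(n-r)+r=n$, as required. ∎

We check the hypothesis on $S$ for $\mathrm{Perm}'$ and $\mathrm{ComTrias}'$. In degree one, write $a=\{*\}$, $b=\{1\}$ and $e=\{*,1\}$.

The graded algebra of $\mathrm{Perm}'$ is generated by $a,b$ and satisfies $b(a-b)=0$. The algebra $k\langle b,c\rangle/(bc)$ has dimension $n+1=\dim\mathrm{Perm}(n+1)$ in degree $n$, so it is a presentation.

The graded algebra of $\mathrm{ComTrias}'$ is generated by $a,b,e$ and satisfies $b(a-b)=b(e-b)=0$. The algebra $k\langle b,c,c'\rangle/(bc,bc')$ has dimension $2^{n+1}-1$ in degree $n$, so it too is a presentation.

Both are quadratic monomial algebras, and hence Koszul.

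Now let $Q$ be Koszul with the PBW property, and let $O$ be Perm or ComTrias. Then $P'$ is Koszul, and Lemma 10 shows that $(O\otimes P)'=O'\otimes P'$ is Koszul. By Lemma 9, $O\otimes P$ is Koszul. By Khoroshkin's theorem, its dual has the PBW property. This proves Theorem B. ∎

## 7. Proof of Theorem C

The operads Com, Lie and Ass are Koszul and have the PBW property, while Poiss, Leib and Perm lack this property [Kh]. The first assertion therefore follows from Theorem B.

**Poisson algebras.** By [U], $\operatorname{pre}\mathrm{Poiss}$ is the operad of pre-Poisson algebras, which is Koszul by [DT]. So condition (1) holds.

For the next two cases we verify condition (6). We work with the linear dual $K_B^*$. It is the subcomplex of the bar construction of $P$ spanned by trees without resonant clusters. We keep the grading of $K_B$, in which a tree with $j$ internal edges has degree $n-2-j$.

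**Leibniz algebras.** Here $P$ is the Zinbiel operad. Its relation is $(ab)c=a(bc)+a(cb)$, and the right combs $a_{i_1}(a_{i_2}(\cdots a_{i_m}))$ form a basis [Lo].

So $K_B^*$ has a basis of planar binary trees with labelled leaves and a set of marked internal edges. Every left internal edge must be marked, and no resonant edge may be marked. The degree is the number of unmarked internal edges.

The differential unmarks an edge. For a right edge, the binary tree is unchanged. For a left edge, one must rewrite using the relation. Let $\rho$ be the total number of right turns on the paths from the root to the leaves. Each rewriting step strictly increases $\rho$.

Filter by $\rho$. The associated graded complex is a sum of cube complexes, one for each binary tree that occurs. The directions of the cube are the non-resonant right internal edges. It is acyclic unless all right internal edges are resonant, and then it lies in degree $e$, the number of these edges.

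In that case, remove from the cluster of each right internal edge the clusters of the right internal edges above it. The remainder contains the leftmost leaf of the cluster. We get $e$ disjoint nonempty unions of blocks, so $e\le r$. This proves (6).

**Perm algebras.** Here $P=\mathrm{preLie}$. The space $P(I)$ has a basis of rooted trees with vertex set $I$. Inserting $t'$ at a vertex gives the sum of all ways of reattaching the children of that vertex to vertices of $t'$ [CL]. Call the term that attaches them all to the root of $t'$ the *leading term*.

Composing the decorations of a basis element of $K_B^*$ by leading terms produces a rooted tree $t$ on $[n]$. Every non-leading term of the differential increases the sum of the depths of the vertices of $t$. Filter by this sum. The associated graded complex splits according to $t$.

For fixed $t$, the possible internal clusters consist of a vertex $v$ together with a nonempty set of entire branches at $v$. Clusters at different vertices are always nested or disjoint. Those chosen at one vertex must form a chain.

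So the complex for $t$ is a tensor product, over the vertices $v$ that have children, of the augmented chain complexes of posets $\Pi_v$. Here $\Pi_v$ consists of the nonempty sets of branches at $v$ whose cluster is neither resonant nor $[n]$. Let $c_v$ be the number of children of $v$.

If the set of all branches belongs to $\Pi_v$, then $\Pi_v$ is a cone. Otherwise $\Pi_v$ is obtained from the proper part of a Boolean lattice, a sphere of dimension $c_v-2$, by deleting the resonant elements. These are closed under intersection, because they all contain the block of $v$, which has size at least two. If there are any, they have a least element, and $\Pi_v$ is acyclic by Alexander duality. If there are none, its homology lies in chains of $c_v-1$ elements.

Thus $t$ contributes only if the full subtree at every non-root vertex with children is resonant. Let $e$ be the number of these vertices. The contribution lies in degree
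$$n-2-\sum_v(c_v-1)=e.$$
Each such vertex, together with its childless children, is a union of blocks. These $e$ sets are disjoint, so $e\le r$. This proves (6).

**The operad $Q=\mathrm{Perm}\circ\mathrm{Perm}$.** It is dual to $\operatorname{pre}^2\mathrm{Lie}$, and hence Koszul. Its exponential generating series is
$$q(u)=\sum_n n^2u^n/n!=(u+u^2)e^u.$$
By the Ginzburg–Kapranov functional equation [GK], its compositional inverse is
$$h(x)=\sum_n(-1)^{n-1}\dim P(n)\,x^n/n!.$$

Suppose $\operatorname{pre}Q$ is Koszul. Since $\dim(\operatorname{di}P)(n)=n\dim P(n)$, the series $a(y)$ of $\operatorname{pre}Q$ is inverse to $xh'(x)$. Substituting $x=q(u)$ gives $a=q(u)$, where $y=q(u)/q'(u)$. Solving for $u$ gives
$$u=\frac{3y-1+\sqrt{1-2y+5y^2}}{2(1-y)}.$$

The branch points are $y=(1\pm2i)/5$. There $u=(-1\pm i)/2$ and $q'(u)\ne0$, so they are singularities of $a$. Hence $a$ has radius of convergence $5^{-1/2}$, yet it is analytic at $y=5^{-1/2}$. Its coefficients are nonnegative, so this contradicts Pringsheim's theorem. ∎
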